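# Scaled Particle Theory for Hard Sphere Pairs: The Exact Large-Cavity Expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

The extended scaled particle theory (ESPT) of Stillinger, Debenedetti and Chatterjee computes the hard sphere pair correlation function from an assumed expansion of the double-cavity work in integer powers of the cavity radius $\lambda$. We derive the true expansion, with a bound on its error. At fixed gap $s$ between the cavity surfaces, the logarithm of the pair correlation function of two cavities is $\lambda F_1(s)+F_0(s)-(8\pi/45)z^2|s|^{3/2}\lambda^{-1/2}$, with an error of order $1/\lambda$ up to logarithms. Here $z$ is the activity, and the last term occurs only for overlapping cavities. The functions $F_1$ and $F_0$ are explicit integrals of the properties of a planar slit. The half-integer term is exact to all orders in $z$, and is missing from both the ESPT and the morphometric approach. The result is proved for $z\sigma^3<2.77$, and holds at any higher activity at which the same exponential mixing estimate does.

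## I. Introduction

Much of what is understood about packing in liquids has come from asking how much work it takes to empty a region of particles. Reiss, Frisch and Lebowitz [1] obtained an equation of state for hard spheres by joining the exact work for a small spherical cavity to a macroscopic expression for a large one. Stillinger, Debenedetti and Chatterjee [2] carried this idea over to two cavities, and their numerical study [3] produced pair correlation functions up to $\rho\sigma^3=0.96$. Their small-cavity input is exact. Their large-cavity input, Eq. (8) of Ref. [3], is an assumption with fitted coefficients.

The same double cavity determines the depletion interaction between two large hard solutes, and its large-size behavior has been debated in that setting. The Derjaguin approximation [4–6] proposes a leading term proportional to $\lambda$. Departures from it have been attributed to a line tension on the rim where the cavities meet [7–9]. The rim has length of order $\lambda^{1/2}$, which raises the possibility of a correction of that order. The morphometric approach [10,11] represents the rim by a curvature term, and is accurate but uncontrolled. Exact information on wedges is available at second order in the activity, from Urrutia [12]. We know of no derivation with an error bound, even of the leading term, for a hard sphere solvent at finite density.

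The present paper supplies the first three terms and such a bound. The $\lambda^0$ term has the form of the derivative expansion used for Casimir forces [13], with a coefficient of Triezenberg–Zwanzig type [14]. The one outside result needed in the proof is the mixing theorem of Göbel et al. [15], which builds on Ref. [16].

Section II contains the derivation. Section III states the expansion, checks it at low density, and compares it with earlier theories. Section IV discusses its limits and the questions that remain.

## II. Analytical procedure

We set $\sigma=k_BT=1$. Let $W(\lambda)$ be the work needed to clear sphere centers from a ball of radius $\lambda$. Let $W_2(r,\lambda)$ be the work for two such balls whose centers are a distance $r$ apart. We seek

$$g_\lambda(r)=\exp[2W(\lambda)-W_2(r,\lambda)],\qquad r=2\lambda+s, \tag{1}$$

for large $\lambda$ and bounded $s$. For $\lambda=1$ and $r\ge1$ this is the pair correlation function of the fluid itself.

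The calculation has two parts. We first write $\ln g_\lambda$ as a planar-slit term plus an integral of a pair correlation between wall points. We then evaluate that integral, treating the rim separately.

Suppose the centers are confined to a region $\Lambda$, with grand partition function $\Xi(\Lambda)$. Let $p_\Lambda(\mathbf a)$ and $p_\Lambda(\mathbf a,\mathbf a')$ be the probabilities that no center lies within unit distance of the listed points, which need not belong to $\Lambda$. Each is the partition function of $\Lambda$ with unit balls removed, divided by $\Xi(\Lambda)$. Define

$$\rho_\Lambda(\mathbf a)=z\,p_\Lambda(\mathbf a),\qquad U_\Lambda(\mathbf a,\mathbf a')=z^2\big[e\,p_\Lambda(\mathbf a,\mathbf a')-p_\Lambda(\mathbf a)p_\Lambda(\mathbf a')\big], \tag{2}$$

where $e=1$ if $|\mathbf a-\mathbf a'|\ge1$ and $e=0$ otherwise.

Adding a volume element $d\mathbf a'$ to $\Lambda$ changes $\ln\Xi$ by $\rho_\Lambda(\mathbf a')\,d\mathbf a'$, and changes $\rho_\Lambda(\mathbf a)$ by $U_\Lambda(\mathbf a,\mathbf a')\,d\mathbf a'$. Since $\rho_\Lambda\le z$, the probabilities are Lipschitz functions of the points and of the region, when changes of region are measured by volume. The constants depend only on $z$. Writing $\chi=1_{\Lambda'}-1_\Lambda$ and interpolating the local activity linearly between two regions, we obtain

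$$\ln\Xi(\Lambda')-\ln\Xi(\Lambda)=\int\chi\,\rho_\Lambda\,d\mathbf a+O\big(\|\chi\|_1^2\big). \tag{3}$$

We also need correlations to decay. Göbel et al. [15] prove the following for $z<z_*$, where $(4\pi/3)z_*\approx11.604$, so that $z_*\approx2.77$. Take two position-dependent activities bounded by $z$, and a bounded set $\Delta$ at distance $D$ from the set where they differ. Then the two distributions of particles in $\Delta$ differ in total variation by at most $C|\Delta|e^{-\alpha D}$, with $C$ and $\alpha>0$ depending only on $z$. Choosing the activities $z1_\Lambda$ and $z1_{\Lambda'}$ gives

$$|p_\Lambda(\mathbf a)-p_{\Lambda'}(\mathbf a)|\le Ce^{-\alpha D}\quad\text{if $\Lambda$ and $\Lambda'$ agree within distance $D$ of $\mathbf a$.} \tag{4}$$

Here and below $C$ may change from line to line.

The probability $p_\Lambda(\mathbf a,\mathbf a')$ is $p_\Lambda(\mathbf a)$ times the one-point probability at $\mathbf a'$ with the unit ball about $\mathbf a$ removed. It is therefore local in the same sense, and $|U_\Lambda|\le Ce^{-\alpha|\mathbf a-\mathbf a'|}$. All these quantities, and the variation formulas above, consequently extend to unbounded regions. Equation (4) is the only place where the size of $z$ matters.

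We now fix the geometry. Let $\zeta$ be the vertical coordinate, and let $x,y,m,w,q$ denote horizontal vectors. The cavities are centered at $\zeta=\pm r/2$, so the vertical gap between them is

$$h(x)=r-2(\lambda^2-|x|^2)^{1/2}. \tag{5}$$

It is negative where they overlap. Put

$$R=(10/\alpha)\ln\lambda,\qquad \theta=\lambda^{-1/2},\qquad \varepsilon=\theta\ln^2\lambda .$$

We replace $h$ by the constant $2R$ wherever it is larger than $2R$ or undefined. The symbol $\tilde O(f)$ denotes a quantity bounded by $f$ times a fixed power of $\ln\lambda$, with constants depending only on $z$ and on a bound for $|s|$.

For any gap profile $k(x)$, introduce the one-wall region $\Lambda_1=\{\zeta<k/2\}$, the two-wall region $\Lambda_2=\{|\zeta|<k/2\}$, and the wall points $x^\pm=(x,\pm k(x)/2)$. Define

$$\Pi(x;k)=1_{k(x)>0}\,\rho_{\Lambda_2}(x^+)-\rho_{\Lambda_1}(x^+), \tag{6}$$

$$Q(x,y;k)=\tfrac12\Big\{1_{k(x)>0}\big[U_{\Lambda_2}(x^+,y^+)+U_{\Lambda_2}(x^+,y^-)\big]-U_{\Lambda_1}(x^+,y^+)\Big\}. \tag{7}$$

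By Eq. (4), both are $O(e^{-\alpha\min k})$ when $\min k>0$, and $Q$ is also $O(e^{-\alpha|x-y|})$. For a constant profile $k=\ell$ we write them as $\Pi(\ell)$ and $Q_\ell(w)$, with $w=y-x$. The two planar functions that enter the answer are

$$\phi(\ell)=-\int_\ell^\infty\Pi(b)\,db,\qquad \kappa(\ell)=-\frac18\int|w|^2Q_\ell(w)\,d^2w. \tag{8}$$

Both decay exponentially as $\ell\to\infty$.

The first part of the calculation consists of two interpolations. Keep only the part of the upper cavity with $\zeta>b/2$ and the part of the lower cavity with $\zeta<-b/2$. Let $u(b)$ be the sum of the works for the two cut cavities separately, minus the work for both together. Then $u(s)=\ln g_\lambda$, while Eq. (4) gives $u(R)=O(\lambda^3e^{-\alpha R})$.

The flat faces of the cut cavities lie over the disk $\{h<b\}$, whose area is

$$S(b)=\pi(b-s)\big[\lambda-(b-s)/4\big].$$

Each face retreats at speed $1/2$ as $b$ increases. For $b<0$ each face lies inside the other cavity, so moving it frees no volume in the combined system. Within distance $R$ of the faces, the allowed regions are those of the profile $\max(h,b)$. Using the mirror symmetry $\zeta\to-\zeta$, we obtain

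$$u'(b)=\int_{h(x)<b}\Pi\big(x;\max(h,b)\big)\,d^2x+\tilde O(\lambda e^{-\alpha R}). \tag{9}$$

Next consider the profile $k_{bb'}=\min(\max(h,b),b')$. It is flat when $b'=b$, and equals $\max(h,b)$ when $b'=2R$. Raising $b'$ moves the flat walls over $\{h>b'\}$ at speed $1/2$, and leaves $x^\pm$ fixed. Hence

$$\Pi\big(x;\max(h,b)\big)=\Pi(b)+\int_b^{2R}db'\int_{h(y)>b'}Q(x,y;k_{bb'})\,d^2y. \tag{10}$$

Insert Eq. (10) in Eq. (9), integrate from $s$ to $R$, and integrate the term $S(b)\Pi(b)$ by parts. The result is

$$\ln g_\lambda=\pi\int_s^\infty\Big[\lambda-\frac{\ell-s}2\Big]\phi(\ell)\,d\ell-T+O(\lambda^{-2}), \tag{11}$$

$$T=\iint d^2x\,d^2y\iint_{\substack{h(x)<b<b'<h(y)\\ b<R}}Q(x,y;k_{bb'})\,db\,db'. \tag{12}$$

The second part is the evaluation of $T$. Put

$$m=(x+y)/2,\qquad w=y-x,\qquad \ell=h(m),\qquad v=2m/\lambda .$$

The decay of $Q$ allows us to restrict to $|w|\le R$, and to replace $b<R$ by $\ell\le R$, with error $O(\lambda^{-2})$. In this range $v=\tilde O(\theta)$. For $|q|\le3R$ and large $\lambda$ we have $|v\cdot q|\le\varepsilon$, and Eq. (5) gives

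$$h(m+q)=\ell+v\cdot q+\tilde O(\theta^2),\qquad h(y)-h(x)=(v\cdot w)\big[1+\tilde O(\theta^2)\big]. \tag{13}$$

Write $b=\tfrac12[h(x)+h(y)]+\beta[h(y)-h(x)]$, and express $b'$ through $\beta'$ in the same way. Then $-\tfrac12<\beta<\beta'<\tfrac12$, and

$$k_{bb'}(m+q)=\ell+\delta(q)+\tilde O(\theta^2),\qquad \delta(q)=\min\big(\max(v\cdot q,\ \beta\,v\cdot w),\ \beta'v\cdot w\big). \tag{14}$$

With $(\cdot)_+$ denoting the positive part,

$$T=\int_{\ell\le R}d^2m\int_{|w|\le R}d^2w\iint d\beta\,d\beta'\,(v\cdot w)_+^2\,Q(x,y;k_{bb'})+\tilde O(\theta^2). \tag{15}$$

The $m$ domain has area $\tilde O(\theta^{-2})$, and the weight is $\tilde O(\theta^2)$. We may therefore discard any error in $Q$ whose absolute integral over $w$ is $\tilde O(\theta^2)$.

Two simplifications are of this kind. First, Eq. (4) lets us intersect all regions with the cylinder $|q|<2R$, $|\zeta|<2R$ about $m$. Second, we may replace $k_{bb'}$ by $\ell+\delta$, keeping the factor $1_{b>0}$ as it stands. This changes the probabilities by $\tilde O(\theta^2)$, by the Lipschitz bounds.

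The effect of this replacement on $e$ must also be checked. For the new profile, $e=0$ precisely when

$$|w|^2+(c_0+c\cdot w)^2<1. \tag{16}$$

For points on the same wall, $c_0=0$ and $c=(\beta'-\beta)v/2$. For points on opposite walls, $c_0=\ell$ and $c=(\beta+\beta')v/2$. The left side is a quadratic in $w$ with Hessian at least $2$. Perturbing it by $\tilde O(\theta^2)$ therefore alters $e$ only on an area $\tilde O(\theta^2)$.

The main estimate concerns any one of the probabilities in $Q$, which we denote by $p[\delta]$ for the profile $\ell+\delta$. For the two-wall region assume $\ell>3\varepsilon$. The Lipschitz bounds give $p[\delta]-p[0]=\tilde O(\varepsilon)$. We claim that also

$$p[\delta]+p[-\delta]-2p[0]=\tilde O(\varepsilon^2), \tag{17}$$

provided that, for a two-point probability, the points are at least unit distance apart at $\delta=0$.

To prove this, note that $\ln p[\delta]$ is a difference of two terms of the form $\ln\Xi(A_\delta)$. Here $A_\delta$ is the truncated wall region with at most two unit balls removed. By Eq. (3), the second difference of such a term is

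$$\int\big(1_{A_\delta}+1_{A_{-\delta}}-2\cdot1_{A_0}\big)\rho_{A_0}\,d\mathbf a+\tilde O(\varepsilon^2). \tag{18}$$

On each vertical line, $A_\delta$ is a union of a bounded number of intervals. Apart from the fixed and distant bottom of the cylinder, their endpoints are among the heights of the walls and of the ball surfaces. Each height moves by at most $\varepsilon/2$, and its displacement changes sign with $\delta$.

If these heights are more than $\varepsilon$ apart at $\delta=0$, their order is preserved. The first-order contributions then cancel, and the line contributes $O(\varepsilon^2)$ because $\rho_{A_0}$ is Lipschitz.

Any other line contributes $O(\varepsilon)$. Such a line meets a unit sphere within $\varepsilon$ of a wall, of that sphere's equatorial plane, or of the other sphere. Each of these sets is a spherical zone of area $O(\varepsilon)$, the last because the centers are at least unit distance apart. The exceptional lines thus contribute $O(\varepsilon^2)$ in total.

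This bounds the second difference of $\ln p$ by $\tilde O(\varepsilon^2)$. Exponentiating, and using the first-difference bound, proves Eq. (17).

We apply the estimate first away from the rim, where $|\ell|>3\varepsilon$ and hence $1_{b>0}=1_{\ell>0}$. The substitution $(\beta,\beta')\to(-\beta',-\beta)$ preserves the integration domain and sends $\delta(q)$ to $-\delta(-q)$. A half turn about the vertical through $m$ sends this to $-\delta(q)$ and exchanges $x$ with $y$. The exchange leaves $Q$ unchanged, by the symmetry of $U$ and the mirror symmetry. We may therefore replace $Q$ in Eq. (15) by its average over the profiles $\ell\pm\delta$.

By Eq. (17), the averaged products of one-point probabilities equal their flat values up to $\tilde O(\theta^2)$. For the remaining terms, let $e_\pm$ and $e_0$ refer to the profiles $\ell\pm\delta$ and $\ell$. Then

$$\begin{aligned}e_+p[\delta]+e_-p[-\delta]-2e_0p[0]={}&e_0\big(p[\delta]+p[-\delta]-2p[0]\big)\\&+\sum_\pm(e_\pm-e_0)\big(p[\pm\delta]-p[0]\big)\\&+(e_++e_--2e_0)\,p[0].\end{aligned} \tag{19}$$

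The first term is $\tilde O(\theta^2)$ by Eq. (17). The second is $\tilde O(\theta)$, and is supported on an area $\tilde O(\theta)$ of $w$. For points on the same wall, the third is supported on an area $O(|c|^2)$. All of these can be discarded.

For points on opposite walls, the third term vanishes unless $\ell<2$. In that case Eq. (16) shows that $\{e_\pm=0\}$ is the disk $\{|w|^2<1-\ell^2\}$ translated by $\mp\ell c$, up to an area $O(|c|^2)$. The disk may be empty.

Now the integral of a Lipschitz function over a translated disk has a Lipschitz gradient with respect to the translation. Its constant is at most the perimeter times that of the function. The function here is $(v\cdot w)_+^2p[0]$, whose Lipschitz constant for bounded $w$ is $O(|v|^2)$. The third term therefore contributes $O(|v|^2|c|^2)=\tilde O(\theta^4)$ to the weighted $w$ integral, and is also negligible.

Away from the rim, then, $Q$ may be replaced by $Q_\ell(w)$. The $(\beta,\beta')$ domain has area $1/2$, and $Q_\ell$ is isotropic. The integral over $w$, $\beta$ and $\beta'$ in Eq. (15) is thus

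$$\frac18|v|^2\int|w|^2Q_\ell(w)\,d^2w+\tilde O(\theta^4)=-|v|^2\kappa(\ell)+\tilde O(\theta^4). \tag{20}$$

There remains the strip $|\ell|\le3\varepsilon$, which has area $O(\lambda\varepsilon)$. The preceding argument still applies to the one-wall part of $Q$. The two-wall region is here a layer of thickness $O(\varepsilon)$, so its probabilities are $1-O(\varepsilon)$ whatever the activity. Except on a $w$ area $O(\varepsilon^2)$, the two-wall part of $Q$ is therefore

$$-z^2\,1_{b>0}\,1_{|w|<1}+O(\varepsilon).$$

The same holds for $Q_\ell$, with $1_{\ell>0}$ in place of $1_{b>0}$. The errors contribute $\tilde O(\lambda\varepsilon\cdot\theta^2\cdot\varepsilon)=\tilde O(\theta^2)$ to $T$. Combining the two ranges of $\ell$ gives

$$T=-\int_{\ell\le R}|v|^2\kappa(\ell)\,d^2m-z^2\int_{|w|<1}d^2w\iint d\beta\,d\beta'\,I(\beta,w)+\tilde O(\theta^2), \tag{21}$$

$$I(\beta,w)=\int G(m)\,\big[1_{b>0}-1_{\ell>0}\big]\,d^2m,\qquad G(m)=\frac4{\lambda^2}(m\cdot w)_+^2 .$$

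Since $\pi|m|^2=S(\ell)$, the first integral in Eq. (21) equals

$$4\pi\int_s^\infty(\ell-s)\kappa(\ell)\,d\ell+\tilde O(\theta^2). \tag{22}$$

For the second, let $s_-=\max(-s,0)$. The set $\mathcal D=\{h\le0\}$ is a disk of radius $r_0$, where $r_0^2=\lambda s_--s_-^2/4$, and is empty if $s>0$. By Eq. (13), $b=h(m+\beta w)+\tilde O(\theta^2)$. The bracket in $I$ therefore equals $1_{\mathcal D}(m)-1_{\mathcal D}(m+\beta w)$, except on an area $\tilde O(1)$ where $G=\tilde O(\theta^2)$.

The gradient of $G$ has Lipschitz constant at most $8/\lambda^2$, and $\int_{\mathcal D}(m\cdot w)_+\,d^2m=\tfrac23r_0^3|w|$. Hence

$$I=\int_{\mathcal D}\big[G(m)-G(m-\beta w)\big]d^2m+\tilde O(\theta^2)=\frac{16}3\,\beta\,|w|^3\frac{r_0^3}{\lambda^2}+\tilde O(\theta^2). \tag{23}$$

Finally, $\iint\beta\,d\beta\,d\beta'=-1/12$ and $\int_{|w|<1}|w|^3d^2w=2\pi/5$. The second term of Eq. (21) is thus $+(8\pi/45)z^2s_-^{3/2}\lambda^{-1/2}+\tilde O(\theta^2)$.

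## III. Results

Equations (11) and (21)–(23) establish the following. Let $0<z<z_*$, or more generally let Eq. (4) hold at activity $z$. Then there is an $n$ such that, uniformly for bounded $s$ as $\lambda\to\infty$,

$$\boxed{\ \ln g_\lambda(2\lambda+s)=\lambda F_1(s)+F_0(s)-\frac{8\pi}{45}\,\frac{z^2s_-^{3/2}}{\lambda^{1/2}}+O\!\left(\frac{\ln^n\lambda}{\lambda}\right)\ } \tag{24}$$

where

$$F_1(s)=\pi\int_s^\infty\phi(\ell)\,d\ell,\qquad F_0(s)=\pi\int_s^\infty(\ell-s)\Big[4\kappa(\ell)-\tfrac12\phi(\ell)\Big]d\ell. \tag{25}$$

No coefficient is fitted. By Eq. (4), the planar quantities can be obtained from finite boxes with an error exponentially small in the box size.

The function $\phi$ has a direct thermodynamic meaning. Let $\omega(\ell)$ be $\ln\Xi$ per unit area for centers confined to a slit of width $\ell$. Its derivative is the contact density, and $\omega/\ell$ tends to the pressure $P$. The one-wall density in Eq. (6) must therefore equal $P$, and

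$$\omega(\ell)=P\ell-2\gamma+\phi(\ell),\qquad \gamma=\tfrac12\phi(0). \tag{26}$$

Here $\gamma$ is the surface tension in the convention of Ref. [3]. The leading term of Eq. (24) is thus the Derjaguin approximation, which is asymptotically exact. There is no correction of order $\lambda^{1/2}$.

For overlapping cavities the dependence on $s$ is explicit. When $\ell<0$ we have $\phi=2\gamma-P\ell$, and $\kappa$ is a constant $\kappa_-$. The overlap volume is $\Delta V=\pi(6\lambda+s)s^2/12$, and the buried area is $\Delta A=-2\pi\lambda s$. For $s\le0$,

$$\lambda F_1+F_0=P\,\Delta V+\gamma\,\Delta A+\lambda F_1(0)+F_0(0)+sF_0'(0)+\frac\pi2(4\kappa_--\gamma)s^2. \tag{27}$$

The known hard-wall sum rule $\gamma=\frac14\int|w|^2U_{\Lambda_1}d^2w$ [17] says that $4\kappa_-=\gamma$, which removes the last term. In the notation of Ref. [3], the true coefficient $X(s)$ is then constant for $s\le0$, and the true $Y(s)$ is linear. These are exact conditions that the ESPT does not impose.

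The third term of Eq. (24) shows that the expansion assumed in Refs. [2,3] is not the true one. Since $W$ does not depend on $s$, the difference between $W_2$ at gap $s<0$ and at gap $0$ contains a nonzero multiple of $\lambda^{-1/2}$. No series in integer powers can reproduce it, and it is larger than the term $Z/\lambda$ that the ESPT retains.

The morphometric form fails at the same order, for any choice of its thermodynamic coefficients. At fixed $s$, the volume, the area, and the product of rim length and rim angle all expand in integer powers of $\lambda$.

The new term can be read as a line free energy. To leading order, the rim has length $2\pi(\lambda s_-)^{1/2}$ and opening angle $\psi=2(s_-/\lambda)^{1/2}$. The term then corresponds to a work $z^2\psi^2/45$ per unit length. It has no corrections in $z$ because the fluid in the tip of the wedge is dilute, whatever the density outside.

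The coefficients can be checked at low density. Through order $z^2$, one has $P=z-2\pi z^2/3$, $\gamma=-\pi z^2/8$ and $U=-z^2(1-e)$. For $0<\ell<1$ this gives

$$\phi=-\frac{\pi z^2}{12}(1-\ell)^3(3+\ell),\qquad \kappa=\frac{\pi z^2}{32}(1-\ell^2)^2. \tag{28}$$

Both vanish for $\ell>1$, and $\kappa_-=-\pi z^2/32$.

For a straight wedge of small angle $\psi$, the corresponding three contributions to $\ln\Xi$ per unit length are

$$\frac{\int_0^1\phi\,d\ell}{2\tan(\psi/2)}+\psi\int_0^1\kappa\,d\ell-\frac{z^2\psi^2}{45}=-\frac{z^2}{15}\Big[\frac\pi\psi-\frac{\pi\psi}3+\frac{\psi^2}3+O(\psi^3)\Big]. \tag{29}$$

All three terms agree with the expansion of Urrutia's second-order result [12], which in these conventions is $-(z^2/15)[1+(\pi-\psi)\cot\psi]$. The number $1/45$ is therefore implicit in that work. Equation (24) shows that it survives to all orders in $z$, and that it governs the curved double cavity.

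It is natural to ask whether the new term matters for cavities as small as the spheres themselves. The following comparison is an illustration, and is not covered by the error bound. At solute contact, $s=-1$, and with $\eta=\pi\rho/6$, the three terms of Eq. (24) sum to

$$\Big(3\lambda-\frac12\Big)\eta+\Big(\frac{3\lambda}5+\frac{13}5-\frac{32}{5\pi\lambda^{1/2}}\Big)\eta^2+O(\eta^3). \tag{30}$$

At $\lambda=1$ the linear coefficient is exact. The exact quadratic coefficient is $B_4/4-25/8=1.466$, where $B_4=18.365$ is the reduced fourth virial coefficient. Equation (30) gives $3.2$ without the half-integer term, and $1.163$ with it.

One can also add the small-cavity matching conditions of the ESPT. With $t=2\lambda-1$, the exact coefficient of $\eta^2$ at contact is $\frac12+\frac32t-\frac98t^2+O(t^3)$, by Eqs. (III.15) and (III.16) of Ref. [2]. Matching these three terms with the next three half-integer steps in $1/\lambda$ adds

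$$0.543\,(2\lambda)^{-1}+0.357\,(2\lambda)^{-3/2}-0.419\,(2\lambda)^{-2}$$

to the quadratic coefficient. Its value at $\lambda=1$ becomes $1.456$, corresponding to $B_4=18.32$. This is 0.2% below the exact value, compared with 0.6% for the ESPT [2].

## IV. Conclusions

The large-cavity hypothesis behind the scaled particle calculation of pair correlations has been replaced by a derived expansion with a controlled remainder. Its first term is the Derjaguin approximation, and its second is fixed by correlations between the walls of a planar slit. Its third is a half-integer power whose coefficient is known in closed form. That power is absent from the ESPT and from the morphometric approach.

The result has two limitations. It is unconditional only for $z<2.77$, which corresponds to $\rho\approx0.34$ on the Carnahan–Starling equation of state, well below the densities treated numerically in Ref. [3]. It is also asymptotic in $\lambda$. It gives no error bound for the one-component case $\lambda=1$, where an improvement has been shown only for the low-density contact value. Any extension of Eq. (4) to higher activity would remove part of the first limitation without changing the derivation.

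The derivation also suggests why simulations of dense fluids may appear to show a term of order $\lambda^{1/2}$. The tip of the wedge is dilute only when $z\psi\ll1$, that is, when $\lambda\gg z^2|s|$. At $\eta=0.4$ the activity is several thousand, so accessible solutes lie far outside this regime. This argument is heuristic. A natural next problem is the limit of fixed $z\psi$, in which the tip should behave as a hard disk fluid with a linearly varying activity. Its solution could connect Eq. (24) with the line tension picture of Refs. [7–9], and provide a large-cavity form suited to liquid densities.
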